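# A short proof of the quasi-isometry classification of 2-braid groups over bunches of grapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Oh classified the 2-braid groups of graphs of circumference at most one up to quasi-isometry. We give a shorter proof of their full classification. Up to a free factor, such a group splits as a graph of groups whose vertex and edge groups are products of two free groups. Its quasi-isometry class corresponds to the bisimilarity class of a finite marked tree.

## 1. Introduction

### The known result

A *bunch of grapes* $\Gamma=(T,\ell)$ is a finite tree $T$, the *stem*, with $\ell(v)\ge0$ triangles, the *grapes*, attached at each vertex $v$. We assume that $\Gamma$ is not a point. Its braid group $\mathbb B_2(\Gamma)$ is the fundamental group of the space of unordered pairs of distinct points of $\Gamma$. Call $\Gamma$ *large* if two distinct vertices carry grapes. Call it *normal* if it is large and every vertex of $T$ has valence at least 3 in $\Gamma$.

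The letters $e,f$ denote oriented edges of $T$. The reverse of $e$ is $\bar e$, and its head is $e^+$. Removing the interior of $e$ cuts $\Gamma$ in two. The component containing $e^+$, rooted at $e^+$, is the *branch* $\Gamma_e$.

A large bunch is simplified in three steps.

- **(R1)** Repeatedly delete vertices of valence 1 in $\Gamma$. Then smooth the stem vertices of valence 2 in $\Gamma$. The result is the *normal form*.
- **(R2)** Replace $\ell(v)$ by $\min(\ell(v),2)$ at the leaves of $T$, and by $1$ elsewhere.
- **(R3)** As long as three edges leaving one vertex have isomorphic rooted branches, delete one of them together with its branch.

Any outcome is normal, and is called a *quasi-minimal representative* $\Gamma_{\min}$.

**Theorem 1** (An–Oh [AO1, Main Theorems 1–3 and §6.1]). *There is an algorithm that decides whether the 2-braid groups of two bunches of grapes are quasi-isometric. If $\Gamma$ is large, then $\Gamma_{\min}$ is unique up to isomorphism, and $\mathbb B_2(\Gamma_{\min})$ is quasi-isometric to $\mathbb B_2(\Gamma)$. For large $\Gamma,\Gamma'$, the following are equivalent:*

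- *$\mathbb B_2(\Gamma)$ and $\mathbb B_2(\Gamma')$ are quasi-isometric;*
- *their intersection complexes (recalled in §5) are isomorphic;*
- *$\Gamma_{\min}\cong\Gamma'_{\min}$.*

The only earlier proof I know is the one in [AO1]. It builds on Oh's theorem that the intersection complex is a quasi-isometry invariant [O]. The later paper [AO2] revisits the reduction to a one-ended free factor and lists the classification as a further question.

### What is new

The contribution here is a simpler proof, organised around one definition. Write $e\to f$, and call $f$ a *successor* of $e$, if $f$ leaves $e^+$ and $f\ne\bar e$. Call $e$ *thin* if $e^+$ is a leaf of $T$ with exactly one grape.

**Definition.** A *bisimulation* between normal bunches is a nonempty relation $\sim$ between their oriented stem edges such that, whenever $e\sim e'$:

- **(B1)** $\bar e\sim\bar e'$;
- **(B2)** each successor of $e$ is related to a successor of $e'$, and vice versa;
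- **(B3)** $e$ is thin if and only if $e'$ is thin.

By (B1) and (B2), every edge is related to some edge. Hence bisimulations compose, and being *bisimilar* is an equivalence relation.

**Theorem 2.** *For normal bunches $\Gamma,\Gamma'$, the following are equivalent:*

- *(a) $\mathbb B_2(\Gamma)$ and $\mathbb B_2(\Gamma')$ are quasi-isometric;*
- *(b) their coloured block graphs (§2) are isomorphic;*
- *(c) $\Gamma$ and $\Gamma'$ are bisimilar;*
- *(d) $\Gamma_{\min}\cong\Gamma'_{\min}$.*

Theorem 1 follows in §5. The proof simplifies that of [AO1] in four ways.

1. An ordinary graph of groups replaces the complex of groups in [AO1, §4.2].
2. One gluing along a tree replaces the two separate constructions for (R2) and (R3) in [AO1, §§5.2–5.3]. The free product lemma it needs follows from passing to subgroups of index 2 and 3.
3. Every isomorphism of coloured block graphs directly gives a bisimulation. This replaces the reconstruction by spheres, rays and partial simplices in [AO1, §6.2], and uses no labels on simplices of positive dimension.
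4. Uniqueness of $\Gamma_{\min}$ needs no separate confluence argument.

No result of [AO1], [AO2] or [O] is assumed. The complex $Y$ below, its product subcomplexes and its role as a free factor are due to An and Oh. Our tree also appears in their paper, as a retract of the intersection complex. Bisimilarity and gluing along a tree follow Behrstock and Neumann [BN]. The use of coarse intersections of flats follows [BKS, H, O].

### Results used

Besides covering spaces, Bass–Serre theory and basic CAT(0) geometry, we use three general theorems. The first two also underlie the original proof.

- **Huang** [H, Theorem 1.3]. Let $X,X'$ be universal covers of compact nonpositively curved 2-dimensional square complexes in which no hyperplane self-intersects or self-osculates. A quasi-isometry $X\to X'$ takes each 2-flat to within uniformly bounded Hausdorff distance of a 2-flat.
- **Papasoglu–Whyte** [PW, Theorems 0.3 and 0.4]. Let $G,G'$ be finitely generated and one-ended, and let $n,n'\ge1$. Then $G*\mathbb F_n$ and $G'*\mathbb F_{n'}$ are quasi-isometric if and only if $G$ and $G'$ are.
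- **Whyte** [W]. A quasi-isometry between finitely generated nonamenable groups is at bounded distance from a bi-Lipschitz bijection. We use this only for free groups.

## 2. A tree of products

Let $D(\Gamma)$ be the square complex whose cells are the unordered products $\sigma\times\tau$ of disjoint closed cells of $\Gamma$. Since $\Gamma$ is a simple graph, $\mathbb B_2(\Gamma)=\pi_1D(\Gamma)$ [A]. Put

$$M_e=M_{\bar e}=\Gamma_{\bar e}\times\Gamma_e\subset D(\Gamma),\qquad Y=\bigcup_e M_e .$$

If $e$ and $f$ are the first and last edges of a non-backtracking path in $T$, then

$$M_e\cap M_f=\Gamma_{\bar e}\times\Gamma_f. \tag{1}$$

In particular $Y$ is connected, unless $T$ is a point and $Y$ is empty.

**Lemma 3.** *If $\Gamma$ is not large, then $\mathbb B_2(\Gamma)$ is free of rank $1-\chi(D(\Gamma))$. If $\Gamma$ is large and $Y$ is the complex of its normal form, then $\mathbb B_2(\Gamma)\cong\pi_1Y*\mathbb F_n$ for some $n\ge1$.*

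*Proof.* We collapse squares through free faces. Suppose $u$ has valence 1 in $\Gamma$, with neighbour $v$. Each square outside $D(\Gamma-u)$ has the form $uv\times\tau$ and has the free face $u\times\tau$. So $D(\Gamma)$ collapses onto the union of $D(\Gamma-u)$ and a graph.

Next consider a square outside $Y$. The projections of its two factors to $T$ share a vertex $v$, and one factor misses $v$. That factor must be the side $ab$ of a grape $vab$. The other is either an edge $\tau$ containing $v$, or the side $cd$ of another grape $vcd$.

Collapse all squares of the first kind through their free faces $a\times\tau$. Each square $ab\times cd$ then has the free face $ab\times c$, so collapse these too. What remains is the union of $Y$ and a graph. For each grape $vab$, the 3-cycle $D(vab)$ survives and is disjoint from $Y$.

Adding vertices and edges changes a fundamental group by a free factor, and smoothing does not change $\mathbb B_2$. This proves the second assertion. If $\Gamma$ is not large, deleting vertices of valence 1 leads to a single edge or a bouquet of grapes. In either case $D(\Gamma)$ collapses onto a graph. ∎

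**Lemma 4.** *Let $P,Q$ be infinite trees without leaves. The image of any combinatorial immersion $P\times Q\to D(\Gamma)$ lies in some $M_e$.*

*Proof.* Lift the map to the double cover consisting of ordered pairs, which is a subcomplex of $\Gamma\times\Gamma$. In each square, one direction moves only the first coordinate and the other moves only the second. Squares sharing an edge agree on which direction is which. So the lift is a product of two immersions into $\Gamma$ with disjoint images.

Each image is connected and has no leaves, so it is a subtree of $T$ with some whole grapes attached. The two subtrees are disjoint, and some edge $e$ separates them. ∎

From now until the proof of Theorem 1, all bunches are normal. Let $G_e=\pi_1\Gamma_e$, the free group on the grapes of $\Gamma_e$. If $f_1,\dots,f_k$ are the successors of $e$, then

$$G_e=G_{f_1}*\dots*G_{f_k}*\mathbb F_{\ell(e^+)} . \tag{2}$$

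By normality, $G_e$ is nontrivial, and $k+\ell(e^+)\ge2$ whenever $k\ge1$. The universal cover $\widetilde\Gamma_e$ has no leaves. It is a line if $e$ is thin, and has infinitely many ends otherwise.

The vertex links of $Y$ are simple bipartite graphs, so its universal cover $X$ is CAT(0). Label each edge of $Y$ by the edge of $\Gamma$ along which a point moves. Opposite sides of a square have the same label, and distinct edges at a vertex have distinct labels. So Huang's theorem applies to $X$. By a *flat* we mean a 2-flat; it is a convex subcomplex isomorphic to the square grid.

A *block over $e$* is a component of the preimage of $M_e$ in $X$. The links of $M_e$ are complete bipartite, so $M_e$ is locally convex in $Y$. Hence a block over $e$ is a convex copy of $\widetilde\Gamma_{\bar e}\times\widetilde\Gamma_e$. Its *colour* is the number of its two factors that are lines.

The *block graph* has the blocks as vertices, two being joined when they meet. Two blocks are *neighbours* if they meet and lie over adjacent edges of $T$. Let $\mathcal T$ be the subgraph of the block graph in which only neighbours are joined. For a block $M$ over $e$, its *$e$-side* is the set of its neighbours lying over successors of $e$. The remaining neighbours form its $\bar e$-side.

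Finally, let $L$ be the line graph of $T$: its vertices are the unoriented edges of $T$, joined when adjacent. Let $Z\subset Y\times L$ be the graph of spaces over $L$ with vertex spaces $M_e$ and edge spaces $M_e\cap M_f$.

**Lemma 5.** *The projection $Z\to Y$ is a homotopy equivalence. Moreover:*

- **(T1)** *$\mathcal T$ is a tree, and the blocks containing a given point form a finite path in it. Thus $M\cap N\subset K$ whenever $K$ lies between $M$ and $N$ in $\mathcal T$.*
- **(T2)** *Two distinct neighbours of a block meet if and only if they are on opposite sides of it. Each side is empty or infinite.*
- **(T3)** *Two blocks that meet share a flat, and no block contains another.*

*Proof.* The edges $e$ with $\{p,q\}\in M_e$ are those contained in the arc of $T$ between the projections of $p$ and $q$. So every fibre of $Z\to Y$ is a path, possibly a single point. A piecewise linear surjection of compact polyhedra with contractible fibres is a homotopy equivalence [Sm].

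The universal cover of $Z$ is therefore the pullback of $X\to Y$. Its vertex spaces are disjoint copies of the blocks. The edge inclusions are $\pi_1$-injective by (1) and (2), and $\mathcal T$ is the Bass–Serre tree. The fibre over $x\in X$ is a path through exactly the blocks containing $x$. This proves (T1).

Let $M=\widetilde\Gamma_{\bar e}\times\widetilde\Gamma_e$ be a block. The neighbours on its $e$-side meet it in the sets $\widetilde\Gamma_{\bar e}\times Q$, where $Q$ runs over the lifts of the branches $\Gamma_f$ with $e\to f$. These lifts are pairwise disjoint, and by (2) each $\Gamma_f$ has infinitely many. Likewise, the neighbours on the $\bar e$-side meet $M$ in disjoint sets $P\times\widetilde\Gamma_e$. By (T1), two neighbours of $M$ can meet only inside $M$. This proves (T2).

A nonempty intersection of two distinct blocks is convex, so it is a single lift of a set (1). It is therefore a product of infinite leafless trees, properly contained in each block. This proves (T3). ∎

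The blocks form a locally finite cover of $X$. Each is one-ended, neighbours have unbounded intersection, and $\mathcal T$ is connected. So $X$ is one-ended. Lemma 3 and the Papasoglu–Whyte theorem now give the following.

**Corollary 6.** *The braid groups of two large bunches are quasi-isometric if and only if the spaces $X,X'$ of their normal forms are quasi-isometric.*

## 3. From a bisimulation to a quasi-isometry

Call a decomposition $G=A_1*\dots*A_k*\mathbb F_\ell$ a *marked group* if the $A_i$ are nontrivial finitely generated free groups, $k\ge1$, and $k+\ell\ge2$. Its *pieces* are the left cosets of the $A_i$. The next lemma is a relative form of the flexibility of free products found in [PW].

**Lemma 7.** *Let $G$ and $G'$ be marked groups with factors $A_1,\dots,A_k$ and $A'_1,\dots,A'_{k'}$. Let $S$ be a set of pairs $(i,j)$ in which every $i$ and every $j$ occurs. For $(i,j)\in S$, let $\phi_{ij}:A_i\to A'_j$ be a bi-Lipschitz bijection.*

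*Then there are a bi-Lipschitz bijection $\phi:G\to G'$, a constant $C$, and a bijective matching of pieces with the following properties. Any two matched pieces can be written as $gA_i$ and $g'A'_j$, with $(i,j)\in S$ and*

$$d\big(\phi(ga),\,g'\phi_{ij}(a)\big)\le C\quad\text{for all }a\in A_i .$$

*Moreover, every pair $(i,j)\in S$ occurs in this way.*

*Proof.* We use the standard operation of *substitution*. Given finitely many bi-Lipschitz bijections $\psi_s:H_s\to H'_s$ of groups, translate them on the left so that $\psi_s(1)=1$. Applying them letter by letter to reduced words gives a bijection of the free products. It takes each coset of $H_s$ to a coset of $H'_s$ by a translate of $\psi_s$. It is bi-Lipschitz, since every edge of either Cayley graph lies in such a coset.

Call two marked groups *equivalent* if there are a quasi-isometry $\psi$ between them and a bijective matching of pieces as follows. Matched pieces are cosets $gA,g'A$ of copies of the same group $A$, and for suitable $g,g'$ the distance $d(\psi(ga),g'a)$ is bounded uniformly in the piece and in $a\in A$. Either representative can be prescribed, by multiplying both on the right by an element of $A$. So equivalences compose and have inverses. We construct two of them.

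*Changing $\ell$.* Choose a homomorphism $G\to\mathbb Z/3$ that is nonzero on each $A_i$ and zero on $\mathbb F_\ell$. Let $K$ be its kernel and put $A_i^0=A_i\cap K$. In the corresponding 3-fold cover of a wedge of roses, the rose of each $A_i$ has connected preimage, and each of the other $\ell$ loops lifts to three loops. Hence

$$K=A_1^0*\dots*A_k^0*\mathbb F_{3\ell+2(k-1)} .$$

The last factor has rank at least 2. By Whyte's theorem, the last factors for any two allowed values of $\ell$ are related by a bi-Lipschitz bijection. Substitute this bijection and the identity maps of the $A_i^0$. Each piece $gA_i$ meets $K$ in exactly one coset of $A_i^0$, which is uniformly dense in the piece. So the resulting map of kernels extends to an equivalence of the two marked groups.

*Duplicating a factor $A$.* By the first move we may assume $\mathbb F_\ell=\langle t\rangle$. The group $A*\langle t\rangle$ has the index 2 subgroup

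$$H=A*tAt^{-1}*\langle t^2\rangle\cong A*A*\mathbb Z .$$

Its inclusion is an equivalence: for $h\in H$, match $hA$ with $hA$, and $h\,tAt^{-1}$ with $htA$. By Whyte's theorem, the inclusion is at bounded distance from a bi-Lipschitz bijection. Substitute this bijection and the identity maps of the other factors.

These two moves give the first and last arrows in

$$G\;\longrightarrow\;\Big(\mathop{\ast}_{(i,j)\in S}A_i\Big)*\mathbb Z\;\longrightarrow\;\Big(\mathop{\ast}_{(i,j)\in S}A'_j\Big)*\mathbb Z\;\longrightarrow\;G' .$$

For the middle arrow, substitute the maps $\phi_{ij}$ and the identity of $\mathbb Z$. The composite is a quasi-isometry that behaves as required on pieces. By Whyte's theorem, a bounded change makes it a bi-Lipschitz bijection. ∎

The *height* $|e|$ is the greatest length of a non-backtracking path in $T$ that starts with $e$. By (B2), related edges have equal height.

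**Proposition 8.** *If $\Gamma$ and $\Gamma'$ are bisimilar, then $X$ and $X'$ are quasi-isometric.*

*Proof.* **Maps on the factors.** For each pair $e\sim e'$ we choose a bi-Lipschitz bijection $\phi_{ee'}:G_e\to G_{e'}$, by induction on height. At height 1, (B3) says that both groups are infinite cyclic or both are nonabelian free. Use an isomorphism in the first case and Whyte's theorem in the second. At greater height, apply Lemma 7 to the decompositions (2), taking for $S$ the set of related pairs of successors.

There are finitely many of these maps, so their constants are uniform. We write $\approx$ for "within uniformly bounded distance".

**A model for $X$.** In every vertex and edge space of $Z$, collapse the stem of each factor and regard each grape as one loop. This does not change the homotopy type. Let $W$ be the 1-skeleton of the universal cover of the result. By Lemma 5, $W$ is quasi-isometric to $X$.

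The graph $W$ is a tree of vertex spaces, joined by edges that we call *rungs*. A vertex space $V$ over $e$ has a *chart*, an identification with the labelled Cayley graph of $G_{\bar e}\times G_e$. A chart may be changed by any left translation.

In a given chart, the neighbours on the $e$-side of $V$ correspond to the pieces $gG_f$ of $G_e$. Fix a representative $g$ and any $h\in G_{\bar f}$. The corresponding neighbour $U$ has a chart $G_{\bar f}\times G_f$ in which the rungs between $V$ and $U$ are exactly

$$(x,ga)\ \text{ to }\ (hx,a),\qquad x\in G_{\bar e},\ a\in G_f . \tag{3}$$

Seen from $U$, the space $V$ corresponds to the piece $hG_{\bar e}$. The $\bar e$-side of $V$ is described symmetrically.

**Gluing.** Start with vertex spaces $V\subset W$ and $V'\subset W'$ over related edges $e\sim e'$. Choose charts and map $V\to V'$ by $\phi_{\bar e\bar e'}\times\phi_{ee'}$. The matchings of pieces give a bijection between the neighbours of $V$ and those of $V'$.

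Let $U,U'$ be matched neighbours, say on the $e$-side and the $e'$-side. They correspond to pieces $gG_f$ and $g'G_{f'}$ with $f\sim f'$ and

$$\phi_{ee'}(ga)\approx g'\phi_{ff'}(a)\qquad(a\in G_f).$$

The edges $\bar e,\bar e'$ are related successors of the related edges $\bar f,\bar f'$. By the last assertion of Lemma 7, there are matched pieces $hG_{\bar e}$ and $h'G_{\bar e'}$ with

$$\phi_{\bar f\bar f'}(hx)\approx h'\phi_{\bar e\bar e'}(x)\qquad(x\in G_{\bar e}).$$

Give $U$ and $U'$ the charts (3) determined by $g,h$ and by $g',h'$. Map $U\to U'$ by $\phi_{\bar f\bar f'}\times\phi_{ff'}$.

The map $(x,a)\mapsto(\phi_{\bar e\bar e'}(x),\phi_{ff'}(a))$ is a bijection from the rungs between $V,U$ to the rungs between $V',U'$. By the two estimates, the ends of each rung are sent uniformly close to the ends of the corresponding rung. The same follows for the inverse maps, since the maps on vertex spaces are uniformly bi-Lipschitz.

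The matching of the neighbours of $U$ and $U'$ pairs $V$ with $V'$, so we can continue outwards through the two trees. We obtain a bijection between the vertices of $W$ and $W'$. Both it and its inverse send the ends of every edge a uniformly bounded distance apart. Hence it is bi-Lipschitz. ∎

## 4. From a quasi-isometry to a bisimulation

We use the standard bridge lemma for convex subcomplexes $E,C$ of a CAT(0) cube complex; see [Sh, Theorem 5.2] and [H, Lemma 2.10]. The set $R$ of points of $E$ nearest to $C$ is a convex subcomplex. For some $n\ge0$, a subcomplex $R\times[0,n]$ meets $E$ in $R\times\{0\}=R$ and meets $C$ in the convex subcomplex $R\times\{n\}$. Also, $R$ is the *coarse intersection* of $E$ and $C$: it is at finite Hausdorff distance from $E\cap N_r(C)$ for all large $r$. Quasi-isometries preserve coarse intersections up to finite Hausdorff distance.

If $E$ is a flat in $X$, then $R$ is a product of two intervals, each possibly unbounded or a point. This has two consequences.

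**(F1)** *If two perpendicular grid lines of $E$ lie in a bounded neighbourhood of $C$, then $E\subset C$.*

Indeed $R=E$, and $n=0$ because $X$ is 2-dimensional.

**(F2)** *If a grid line $\lambda$ of $E$ lies in a bounded neighbourhood of a flat $C$, then some block contains both $E$ and $C$.*

Indeed $R=\lambda\times J$ for an interval $J$, which is a point if $n>0$. So $E\cup(R\times[0,n])\cup C=\lambda\times Q$, where $Q$ consists of two lines that overlap in an interval or are joined by a segment. Now apply Lemma 4.

The next proposition is a special case of Oh's invariance theorem [O]. The tree $\mathcal T$ allows a short direct proof.

**Proposition 9.** *A quasi-isometry $\phi:X\to X'$ induces an isomorphism of coloured block graphs.*

*Proof.* By Huang's theorem and (F1), there is a bijection $E\mapsto E'$ of flats such that $\phi(E)$ is uniformly Hausdorff close to $E'$. Let $I(E')$ be the set of blocks containing $E'$. By Lemma 4 and (T1), it is a nonempty finite path in $\mathcal T'$.

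Fix a block $M=P\times Q$. Its flats are the products $\alpha\times\beta$ of lines, and they cover $M$. We also write $\alpha$ for any line $\alpha\times\{q\}$, and similarly for $\beta$.

*Step 1. If $Q$ is not a line and $E=\alpha\times\beta$, then $\phi(\alpha)$ is at finite Hausdorff distance from a grid line of $E'$.*

Choose a line $\beta_1\subset Q$ sharing no end with $\beta$, and put $E_1=\alpha\times\beta_1$. The coarse intersection of $E$ and $E_1$ is $\alpha$. So the coarse intersection of $E'$ and $E_1'$ is a product of intervals at finite Hausdorff distance from $\phi(\alpha)$. Being quasi-isometric to a line, it is a line times a bounded interval. The same argument applies with the factors exchanged.

*Step 2. The paths $I(E')$, for $E\subset M$, pairwise meet.*

Take lines $\alpha_1,\alpha_2\subset P$ and $\beta_1,\beta_2\subset Q$. Put $E_{ij}=\alpha_i\times\beta_j$ and $I_{ij}=I(E'_{ij})$. Then $I_{i1}$ meets $I_{i2}$. This is trivial if $Q$ is a line, and follows from Step 1 and (F2) otherwise. Similarly $I_{1j}$ meets $I_{2j}$.

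Suppose that $I_{11}$ and $I_{22}$ are disjoint. Then neither $P$ nor $Q$ is a line. Both $I_{12}$ and $I_{21}$ contain the shortest path from $I_{11}$ to $I_{22}$, so some block $K$ contains $E'_{12}$ and $E'_{21}$. Thus all four sets $\phi(\alpha_i),\phi(\beta_j)$ lie in a bounded neighbourhood of $K$.

By Step 1, $\phi(\alpha_i)$ and $\phi(\beta_i)$ are close to grid lines of $E'_{ii}$. These lines are perpendicular, since they are at infinite Hausdorff distance. By (F1), $K$ contains both $E'_{11}$ and $E'_{22}$, a contradiction.

*Step 3. Conclusion.*

A family of pairwise meeting finite subtrees of a tree has a common vertex. So some block $\Phi(M)$ contains $E'$ for every flat $E\subset M$. A quasi-inverse of $\phi$ gives a map $\Psi$ in the other direction. Then $M\subset\Psi\Phi(M)$, and equality holds by (T3). By symmetry $\Phi$ is a bijection, and $E\subset M$ if and only if $E'\subset\Phi(M)$. By (T3), $\Phi$ is an isomorphism of block graphs.

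Finally, fix a flat $E\subset M$. Count the grid directions in $E$ whose lines are coarse intersections of $E$ with other flats of $M$. This count is the number of factors of $M$ that are not lines, and $\phi$ preserves it. So $\Phi$ preserves colours. ∎

**Proposition 10.** *If the coloured block graphs are isomorphic, then $\Gamma$ and $\Gamma'$ are bisimilar.*

*Proof.* We first recover $\mathcal T$ from the block graph. Let $M,N$ be distinct blocks that meet. We claim:

> $M$ and $N$ are not neighbours if and only if some third block $K$ meets every block that meets both $M$ and $N$.

Here each block counts as meeting itself.

If $M,N$ are not neighbours, take $K$ strictly between them in $\mathcal T$. For any block $H$, the block $K$ lies on the path from $H$ to $M$ or on the path from $H$ to $N$. So if $H$ meets both, it meets $K$ by (T1).

Now let $M,N$ be neighbours and let $K$ be any third block. We may assume that $N$ lies between $M$ and $K$. Let $K_1$ be the neighbour of $N$ in the direction of $K$. If $K_1$ and $M$ are on the same side of $N$, put $H=M$. Otherwise let $H\ne K_1$ be a neighbour of $N$ on the same side as $K_1$. By (T2), $H$ meets $M$ and $N$ but misses $K_1$. By (T1), it misses $K$. This proves the claim.

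An isomorphism $\Phi$ of coloured block graphs therefore preserves neighbours. By (T2), it also preserves their partition into two sides.

If $T$ has one edge, there is only one block, so $T'$ also has one edge. The colour then counts the thin orientations of that edge, and the bunches are bisimilar.

Otherwise, declare $e\sim e'$ if there is a block $M$ over $e$ such that $\Phi(M)$ lies over $e'$ and $\Phi$ takes the $e$-side of $M$ onto the $e'$-side of $\Phi(M)$. This relation is nonempty and satisfies (B1).

For (B2), let $e\to f$ and choose a neighbour $N$ of $M$ over $f$. Then $\Phi(N)$ lies over a successor $f'$ of $e'$. The block $M$ is on the $\bar f$-side of $N$, and $\Phi(M)$ is on the $\bar f'$-side of $\Phi(N)$. Hence $\bar f\sim\bar f'$, and so $f\sim f'$. The other half of (B2) follows by using $\Phi^{-1}$.

For (B3), note that $e$ is thin exactly when the $e$-side of $M$ is empty and $M$ has nonzero colour. ∎

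## 5. Minimal representatives and the proofs of the theorems

**Lemma 11.** *Steps (R2) and (R3) preserve the bisimilarity class. Bisimilar quasi-minimal representatives are isomorphic.*

*Proof.* For (R2), use the identity relation.

For (R3), let $f_1,f_2,f_3$ be the three edges, and let $\Lambda\subset\Gamma$ result from deleting $f_1$ and its branch. The symmetric group $S_3$ acts on $\Gamma$, permuting these edges and their branches and fixing the rest. Relate $e$ in $\Gamma$ to $e'$ in $\Lambda$ when $e'=\sigma e$ for some $\sigma\in S_3$.

The only condition that is not immediate is (B2) for a successor $f$ of $e$ with $\sigma f$ outside $\Lambda$. In that case $\sigma f=f_1$. One of the transpositions $(12),(13)$ fixes $e'$, and it takes $f_1$ to a successor of $e'$ in $\Lambda$, as required.

Now let $\Gamma,\Gamma'$ be bisimilar quasi-minimal representatives. Call $f$ *outward* if $|f|<|\bar f|$. The bisimulation preserves this property. Let $\Gamma(v)$ be the graph rooted at $v$ that consists of the grapes at $v$ and the outward edges leaving $v$, together with their branches. If $|e|\le|\bar e|$ and $e\to f$, then $|f|<|e|\le|\bar e|<|\bar f|$. Hence

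$$\Gamma_e=\Gamma(e^+)\quad\text{whenever }|e|\le|\bar e| . \tag{4}$$

Write $v\sim v'$ if $v,v'$ are the heads of related edges. By (B1) and (B2), each edge $f_1$ leaving $v$ is then related to an edge $f_1'$ leaving $v'$. Any other edge leaving $v$ is a successor of $\bar f_1$, so it is related to an edge leaving $v'$ other than $f'_1$. Thus two distinct edges leaving $v$ are related to two distinct edges leaving $v'$. The same holds with $v$ and $v'$ exchanged.

We show that $v\sim v'$ implies $\Gamma(v)\cong\Gamma'(v')$, by induction on the size of $\Gamma(v)$. By (4) and induction, related outward edges leaving $v$ and $v'$ have isomorphic rooted branches. So an isomorphism type of outward branch occurs at least once, or at least twice, at $v$ exactly when it does so at $v'$. By (R3), no type occurs three times. Finally, $v$ and $v'$ carry the same number of grapes, by (R2), (B2) and (B3). This completes the induction.

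If some edge satisfies $|e|=|\bar e|$, choose $e'$ related to $e$. By (4), both $\Gamma_e\cong\Gamma'_{e'}$ and $\Gamma_{\bar e}\cong\Gamma'_{\bar e'}$, so $\Gamma\cong\Gamma'$.

Otherwise the outward edges orient the finite tree $T$, and this orientation has a source $v$. Choose $v'$ with $v\sim v'$. All edges leaving $v'$ are outward too, so $\Gamma=\Gamma(v)\cong\Gamma'(v')=\Gamma'$. ∎

**Proof of Theorem 2.** Corollary 6 and Proposition 9 give (a)⇒(b). Proposition 10 gives (b)⇒(c). Proposition 8 and Corollary 6 give (c)⇒(a). By Lemma 11, $\Gamma$ is bisimilar to each of its quasi-minimal representatives, all of these are isomorphic, and (c)⇔(d). ∎

**Proof of Theorem 1.** By Corollary 6, step (R1) preserves the quasi-isometry type. Theorem 2 and Lemma 11 therefore give the uniqueness of $\Gamma_{\min}$, the quasi-isometry between $\mathbb B_2(\Gamma)$ and $\mathbb B_2(\Gamma_{\min})$, and the equivalence of the first and third conditions.

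*The algorithm.* There are three cases.

- If neither bunch is large, compute the ranks $r,r'$ from Lemma 3. The groups are quasi-isometric exactly when $\min(r,2)=\min(r',2)$.
- If exactly one is large, its group contains $\mathbb Z^2$ and so is not hyperbolic. The other group is free, so they are not quasi-isometric.
- If both are large, carry out (R1)–(R3) and test the two finite graphs for isomorphism.

*Intersection complexes.* We recall the definitions from [AO1]. A standard product subcomplex of $D(\Gamma)$ is the image of a product of two finite leafless graphs under a local isometry that is injective on the factors. Their union is denoted $UP_2(\Gamma)$. Their lifts are the standard product subcomplexes of its universal cover.

The intersection complex has the maximal such lifts as vertices. A set of them spans a simplex if they share a standard product subcomplex. The simplex is labelled by the product of finite graphs lying under their intersection. An isomorphism must preserve the quasi-isometry types of the fundamental groups of the labels. It must also preserve which factors of a label grow on passing to a face.

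By the proof of Lemma 4, standard product subcomplexes come from pairs of disjoint connected leafless subgraphs of $\Gamma$. Step (R1) changes these only by smoothing, so we may assume that $\Gamma$ is normal. By Lemma 4 and (T3), $UP_2(\Gamma)=Y$, and the 1-skeleton of the intersection complex is the block graph.

The groups $\mathbb Z^2$, $\mathbb Z\times\mathbb F_2$ and $\mathbb F_2\times\mathbb F_2$ are pairwise not quasi-isometric; this is the one-edge case of Proposition 9. So an isomorphism of intersection complexes preserves colours, and gives condition (b) of Theorem 2.

Conversely, let $\Phi$ be an isomorphism of coloured block graphs. By the Helly property for convex subcomplexes, finitely many pairwise meeting blocks have a common point. By (T1) they lie along a path in $\mathcal T$, and their intersection is that of the two extreme blocks. By (1) they span a simplex with label $\Gamma_{\bar e}\times\Gamma_f$, where $e$ and $f$ lie under the extreme blocks.

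A factor of this label grows on passing to a face exactly when the corresponding extreme block is dropped. Its fundamental group is cyclic exactly when $\bar e$, respectively $f$, is thin. The proof of Proposition 10 shows that $\Phi$ preserves all these data. So $\Phi$ is an isomorphism of intersection complexes.

An and Oh also state the result for the universal cover of $D(\Gamma)$ in place of $X$. By Lemma 3, the intersection complex of that space is a disjoint union of countably infinitely many copies of the connected complex above. So that formulation follows as well. ∎
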